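\documentclass{amsart}
\usepackage{amssymb, mathrsfs}

\title[Newton polygons and PCF polynomials]{Newton polygons and post-critically finite polynomials in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Poly}[1]{\mathscr{P}_{#1}}
\newcommand{\PCF}{\operatorname{PCF}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\begin{abstract}
Ingram recently proved that, in characteristic $p>0$, a family of post-critically finite polynomials of degree $d$ has dimension at most $\lfloor d/p\rfloor$ in moduli, and that infinitely many components have this dimension unless $p=d=2$. We give a short proof. The upper bound comes from comparing the Newton polygons of $f$ and $zf'$ for a single absolute value, and the extremal components all come from a single family of polynomials with one critical point.
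\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Fix an algebraically closed field $k$ and an integer $d\geq 2$. We call a polynomial $f\in k[z]$ of degree $d$ \emph{post-critically finite} (PCF) if either $f'=0$ or each root of $f'$ has finite forward orbit under $f$. Up to affine conjugacy, $f$ lies in the space
\[
\Poly{d}=\left\{z^d+a_{d-1}z^{d-1}+\cdots+a_1z\right\}\cong\AA^{d-1},
\]
and we denote the set of PCF points of this space by $\PCF_d$. Following~\cite{Ingram}, a \emph{subvariety} of $\PCF_d$ is an irreducible closed subvariety of $\Poly{d}$ with PCF generic point, and a \emph{component} is a maximal such subvariety.

In characteristic zero all components are points, because the complex connectedness locus is compact~\cite{BrannerHubbard}. In characteristic $p$ the derivative does not see the coefficients of $z^p, z^{2p},\ldots$, and this gives rise to PCF curves such as $z^d+tz^p$ for $p\nmid d>p$ (see~\cite{Levy}). Ingram determined how large the components can be.

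\begin{theorem}[{Ingram~\cite[Theorem~1]{Ingram}}]\label{thm:main}
Suppose that $k$ has characteristic $p>0$. The locus $\PCF_d$ is the union of countably many subvarieties, and every subvariety of $\PCF_d$ has dimension at most $\lfloor d/p\rfloor$. Unless $(p,d)=(2,2)$, there are infinitely many components of dimension exactly $\lfloor d/p\rfloor$.
\end{theorem}

When $p=d=2$ the derivative is constant, so that $\Poly{2}$ is the only component. The upper bound for $d<p$ was known earlier, through work of Benedetto, Ingram, Jones and Levy~\cite{BIJL}, Levy~\cite{Levy}, and Ingram~\cite{IngramPCF}. As in~\cite{Ingram}, the bound is deduced from a statement about one polynomial at a time.

\begin{theorem}[{Ingram~\cite[Theorem~2]{Ingram}}]\label{thm:pointwise}
Suppose that $k$ has characteristic $p>0$. A PCF polynomial of degree $d$ over $k$ has a conjugate in $\Poly{d}$, and the coefficients of any such conjugate generate a field of transcendence degree at most $\lfloor d/p\rfloor$ over $\FF_p$. Unless $(p,d)=(2,2)$, equality holds for infinitely many PCF polynomials over a suitable extension of $\FF_p$, no two of which are related by conjugacy and field automorphisms.
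\end{theorem}

The purpose of this note is to give a simpler proof of these theorems. The only previous proof known to us is the one in~\cite{Ingram}, which has separate arguments for $p\mid d$ and $p\nmid d$. In the harder case $p\nmid d$, it uses a Rees algebra to degenerate $f$ to a polynomial whose critical values all vanish, and then bounds the dimension of the locus of such polynomials by an integrality argument. Sharpness is proved there with four different families.

Our proof needs no degeneration and treats all $d$ together. If the coefficients of $f$ have transcendence degree $\tau$, then $\tau$ of the roots of $f$ are algebraically independent, so we may prescribe their absolute values. We make the logarithms of these positive and linearly independent over $\QQ$. We then follow the Newton polygon of $f$ outward from the unit disc, keeping count of the roots passed. Because no critical point escapes, the $\QQ$-span of the logarithms encountered can gain only one dimension for each multiple of $p$ that the count reaches. Hence $\tau\leq\lfloor d/p\rfloor$. For sharpness, we take a polynomial $g$ with $\lfloor d/p\rfloor$ free coefficients whose derivative is a monomial, and choose $t$ so that $0$ is periodic for $g+t$. We do not address the supplementary results of~\cite{Ingram} which, when $p\mid d$ or $p=2$, name particular coefficients over which the rest are algebraic.

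The ingredients have precedents. Escape estimates are used to bound transcendence degree in~\cite[Section~2]{Ingram}, for $p\mid d$. Non-archimedean estimates for polynomials with bounded critical orbits appear in Epstein~\cite{Epstein} and, in terms of Newton polygons, in Anderson~\cite{Anderson}. The function $\delta$ in Section~\ref{sec:rank} is, up to sign, the distortion used in~\cite{BIJL}. Measuring transcendence degree by valuations is the elementary half of the dimension theorem of Bieri and Groves~\cite{BieriGroves}. Maps with a single critical point in characteristic $p$ were studied by Faber~\cite{Faber}, and our choice of $t$ imitates the classical construction of periodic parameters for $z^d+t$ as roots of Gleason polynomials. As in~\cite{Ingram}, we tell the examples apart by their critical orbits.

Section~\ref{sec:escape} establishes two constraints on the Newton polygons of a PCF polynomial and its derivative, and Section~\ref{sec:rank} turns these into the upper bound. The examples are built in Section~\ref{sec:families}, and the theorems are deduced in Section~\ref{sec:proofs}. From now on all fields of coefficients have characteristic $p>0$, and $n=\lfloor d/p\rfloor$.

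\section{Newton polygons and escape}\label{sec:escape}

Let $K$ be an algebraically closed field with a non-archimedean absolute value. We use Newton polygons in their dual form. For a nonzero polynomial $h=\sum_j b_jz^j=b\prod_i(z-\beta_i)$ over $K$, and $x\in\RR$, put
\begin{equation}\label{eq:gauss}
L_h(x):=\max_j\left\{\log|b_j|+jx\right\}=\log|b|+\sum_i\max\{x,\log|\beta_i|\}.
\end{equation}
The two expressions agree by Gauss's lemma, which says that the first is additive under products. Thus $L_h$ is convex and piecewise affine. By the first expression, its left and right slopes at $x$ are the least and greatest indices $j$ attaining the maximum. By the second, its corners are the numbers $\log|\beta_i|$ with $\beta_i\neq 0$.

All of the dynamics in the upper bound is contained in the following lemma.

\begin{lemma}\label{lem:local}
Let $f=\sum_j a_jz^j\in\Poly{d}(K)$ be PCF with $f'\neq 0$. Let $x>0$, and let $s\leq s'$ be the left and right slopes of $L_f$ at $x$.
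\begin{enumerate}
\item[(a)] If $s=s'$, then $x$ is not a corner of $L_{zf'}$.
\item[(b)] If $s<s'$, then the interval $[s,s']$ contains a multiple of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be the maximum of $1$ and the absolute values of the roots of $f$. If $|z|>R$, then $|f(z)|=|z|^d>|z|$, so $z$ has infinite orbit. Therefore all critical values have absolute value at most $R$. On the other hand, $0$ is a root of $f$, so the second expression in~\eqref{eq:gauss} gives $L_f(x)\geq x+\log R$. Hence
\begin{equation}\label{eq:escape}
\log|f(c)|<L_f(x)\quad\text{whenever } f'(c)=0.
\end{equation}

(a) If $x$ is a corner of $L_{zf'}$, then $x=\log|c|$ for a critical point $c$. Since $s=s'$, no root $\alpha$ of $f$ has $|\alpha|=|c|$. So $|c-\alpha|=\max\{|c|,|\alpha|\}$ for every root, and $\log|f(c)|=L_f(x)$. This contradicts~\eqref{eq:escape}.

(b) Suppose that $[s,s']$ contains no multiple of $p$. Choose a root $\alpha$ of $f$ with $\log|\alpha|=x$, and set $G(z)=f(\alpha z)/(a_{s'}\alpha^{s'})$. The coefficients of $G$ have absolute value at most $1$, and its reduction $\overline{G}$, over the algebraically closed residue field, has degree $s'$ and vanishes to order $s$ at $0$. So $\overline{G}$ has at least one nonzero root, and each nonzero root $\beta$ has multiplicity $m_\beta\leq s'-s<p$. The rational function
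\[
\frac{z\overline{G}'(z)}{\overline{G}(z)}=s+\sum_\beta\frac{m_\beta z}{z-\beta}
\]
therefore has a pole at every $\beta$. Being nonconstant, it has a zero $w$ on the projective line, and $w\neq 0,\infty$ because the values at these points are $s\neq 0$ and $s'\neq 0$. As $w$ is not a pole, we have $\overline{G}(w)\neq 0$ and $\overline{G}'(w)=0$.

Now factor $G'=\lambda\prod_{|\gamma|\leq 1}(z-\gamma)\prod_{|\gamma|>1}(1-z/\gamma)$. Since $\overline{G}'\neq 0$, Gauss's lemma gives $|\lambda|=1$, and reducing this factorization shows that $w$ is the reduction of a root $\gamma$ of $G'$. Then $|G(\gamma)|=1$, so the critical point $c=\alpha\gamma$ of $f$ satisfies $\log|f(c)|=\log|a_{s'}\alpha^{s'}|=L_f(x)$. This again contradicts~\eqref{eq:escape}.
\end{proof}

\section{The transcendence bound}\label{sec:rank}

We first show that, whatever the absolute value on $K$, the sizes of the large roots of a PCF polynomial depend on at most $n$ parameters.

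\begin{lemma}\label{lem:rank}
Let $f\in\Poly{d}(K)$ be PCF with $f'\neq 0$. The positive corners of $L_f$ span a $\QQ$-subspace of $\RR$ of dimension at most $n$.
\end{lemma}

\begin{proof}
Let $x_1<\cdots<x_m$ be these corners, put $x_0=0$, and let $s_i$ be the right slope of $L_f$ at $x_i$. Since $f(0)=0$, we have $1\leq s_0<\cdots<s_m=d$. Set $\delta=L_f-L_{zf'}$. By Lemma~\ref{lem:local}(a), both $L_f$ and $L_{zf'}$ are affine on $[x_{i-1},x_i]$, so
\begin{equation}\label{eq:step}
\delta(x_i)=\delta(x_{i-1})+e_i(x_i-x_{i-1}),
\end{equation}
where the integer $e_i$ is $s_{i-1}$ minus the slope of $L_{zf'}$ on that interval.

Because $zf'=\sum_j ja_jz^j$, the maximum defining $L_{zf'}$ is the one defining $L_f$ with the indices divisible by $p$ deleted. So the two functions agree wherever an index prime to $p$ attains the maximum for $L_f$, and every slope of $L_{zf'}$ is prime to $p$. In particular,
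\begin{equation}\label{eq:two}
p\nmid s_i\ \Longrightarrow\ \delta(x_i)=0,\qquad\text{and}\qquad p\mid s_{i-1}\ \Longrightarrow\ e_i\neq 0.
\end{equation}

Let $W_i$ be the $\QQ$-span of $\delta(0),x_1,\ldots,x_i$. It contains $\delta(x_i)$, by~\eqref{eq:step}. We prove by induction that $\dim W_i\leq\lfloor s_i/p\rfloor$; the case $i=m$ gives the lemma. For $i=0$ this is clear if $s_0\geq p$, and otherwise $W_0=0$ by~\eqref{eq:two}.

Let $i\geq 1$. As $\dim W_i\leq\dim W_{i-1}+1$, there is nothing to prove if $(s_{i-1},s_i]$ contains a multiple of $p$. If it does not, then $p\nmid s_i$, and Lemma~\ref{lem:local}(b) forces $p\mid s_{i-1}$. Now~\eqref{eq:step} and~\eqref{eq:two} give
\[
x_i=x_{i-1}-\delta(x_{i-1})/e_i\in W_{i-1},
\]
so that $W_i=W_{i-1}$.
\end{proof}

It remains to choose the absolute value. We use the standard fact that a non-archimedean absolute value on a field extends to any algebraic extension~\cite[Chapter~XII]{Lang}.

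\begin{lemma}\label{lem:bound}
If $f\in\Poly{d}(k)$ is PCF, then its coefficients generate a field of transcendence degree $\tau\leq n$ over $\FF_p$.
\end{lemma}

\begin{proof}
If $f'=0$, then $f$ has at most $n$ nonzero coefficients, so assume that $f'\neq 0$. The field generated by the roots of $f$ also has transcendence degree $\tau$, so it has a transcendence basis $\alpha_1,\ldots,\alpha_\tau$ consisting of roots. Choose positive real numbers $y_1,\ldots,y_\tau$ that are linearly independent over $\QQ$, and give $\alpha_i$ the weight $y_i$. The exponential of the weighted degree is a non-archimedean absolute value on $\FF_p(\alpha_1,\ldots,\alpha_\tau)$. Extend it to the algebraic closure $K$ of this field in $k$. Then $f\in\Poly{d}(K)$, and each $y_i=\log|\alpha_i|$ is a positive corner of $L_f$. Lemma~\ref{lem:rank} gives $\tau\leq n$.
\end{proof}

\section{Unicritical families}\label{sec:families}

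To attain the bound, we place the critical point at the origin and vary the constant term, passing to $\Poly{d}$ only at the end.

\begin{lemma}\label{lem:examples}
Assume that $(p,d)\neq(2,2)$, and let $\Omega$ be an algebraic closure of the rational function field $k(u_1,\ldots,u_n)$. For each prime $\ell$ there is an $f_\ell\in\Poly{d}(\Omega)$ which has exactly one critical point, this point having exact period $\ell$, and whose coefficients generate an extension of $k$ of transcendence degree $n$.
\end{lemma}

\begin{proof}
Put
\[
g(z)=z^d+\sum_{j=1}^n u_jz^{\min\{jp,\,d-1\}}.
\]
If the sum is nonempty then $d\geq 3$, and its exponents are distinct and lie between $2$ and $d-1$. Thus $z^2\mid g$. The derivative $g'$ is $dz^{d-1}$ if $p\nmid d$ and $-u_nz^{d-2}$ if $p\mid d$, so its only root is $0$.

Define $Q_1(T)=T$ and $Q_{m+1}(T)=g(Q_m(T))+T$. By induction, $Q_m$ has degree $d^{m-1}$ and $Q_m\equiv T\pmod{T^2}$. Hence $Q_\ell$ has a nonzero root $t\in\Omega$. The polynomial $h=g+t$ satisfies $h(0)=t\neq 0$ and $h^\ell(0)=Q_\ell(t)=0$, where $h^\ell$ denotes the $\ell$th iterate. As $\ell$ is prime, the unique critical point $0$ of $h$ has exact period $\ell$.

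Let $\beta\in\Omega$ be a fixed point of $h$, and take $f_\ell(z)=h(z+\beta)-\beta\in\Poly{d}(\Omega)$. Let $E\subseteq\Omega$ be the field generated over $k$ by the coefficients of $f_\ell$. The critical point $-\beta$ of $f_\ell$ is algebraic over $E$, and therefore so are the coefficients of $h(z)=f_\ell(z-\beta)+\beta$. These include $u_1,\ldots,u_n$, so $\trdeg_k E=n$.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
Moving a fixed point to $0$ and rescaling conjugates any polynomial of degree $d$ into $\Poly{d}$. Conjugacy preserves the PCF property, so the bound is Lemma~\ref{lem:bound}. Lemma~\ref{lem:examples}, applied over $\overline{\FF_p}$, supplies the examples, since neither conjugacy nor a field automorphism changes the period of the critical point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
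For $i>j\geq 0$ let $P_{i,j}(z)=\left(f^i(z)-f^j(z)\right)^d$, a polynomial of degree $N=d^{i+1}$. Finitely many preperiodic points always satisfy a common relation $f^i(z)=f^j(z)$, and $\deg f'<d$. So $f\in\Poly{d}$ is PCF if and only if $f'=0$ or $f'$ divides some $P_{i,j}$. For fixed $i$ and $j$, the condition ``$f'=0$ or $f'\mid P_{i,j}$'' says exactly that
\[
P_{i,j},\ f',\ zf',\ \ldots,\ z^Nf'
\]
are linearly dependent. Over any field this is expressed by the vanishing of the same minors, which are polynomials in the coefficients of $f$. Thus $\PCF_d$ is a countable union of closed sets all of whose points, generic points included, are PCF. Taking irreducible components gives the first assertion.

Let $V$ be a subvariety of $\PCF_d$, with coordinate functions $a_1,\ldots,a_{d-1}$. Applying Lemma~\ref{lem:bound} to its generic point, over an algebraic closure of $k(V)$, we find
\[
\dim V=\trdeg_k k(a_1,\ldots,a_{d-1})\leq\trdeg_{\FF_p}\FF_p(a_1,\ldots,a_{d-1})\leq n.
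\]

Finally, suppose that $(p,d)\neq(2,2)$. For each prime $\ell$, let $V_\ell\subseteq\Poly{d}$ be the Zariski closure over $k$ of the point $f_\ell$ from Lemma~\ref{lem:examples}. It is irreducible of dimension $n$ with generic point $f_\ell$, so it is a subvariety of $\PCF_d$, and it is maximal by the bound just proved. The $V_\ell$ are distinct, because $\ell$ is the period of the critical point of the generic member of $V_\ell$.
\end{proof}

\end{document}
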